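\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\NA}{\mathcal{NA}}
\newcommand{\MA}{\mathcal{MA}}
\newcommand{\Fwf}{\mathcal{F}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\Aor}{\mathbb{A}}
\newcommand{\Bor}{\mathbb{B}}
\newcommand{\Lor}{\mathbb{L}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ro}{ro}

\numberwithin{equation}{section}
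\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\newtheorem{corolario}[teorema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\title[The bounding number and the additive ideals]{The bounding number and the
uniformities of the null-additive and meager-additive ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\NA$ and $\MA$ be the ideals of null-additive and meager-additive sets.
Cardona, Mej\'ia and Rivera-Madrid forced $\non(\NA)<\bfrak<\non(\MA)$ and asked
about the other two strict orders of these cardinals. We prove that both
$\non(\NA)<\non(\MA)<\bfrak$ and $\bfrak<\non(\NA)<\non(\MA)$ are consistent with
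ZFC. The first is equivalent to $\add(\Nwf)<\cov(\Mwf)<\bfrak$, which cannot be
forced by a finite support or a countable support iteration of the usual kind.
We obtain it, with arbitrary regular values for $\cov(\Mwf)$ and $\bfrak$, from a
ccc iteration whose limit stages are spaces of finitely additive martingales.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

This paper is about the position of the bounding number with respect to the
uniformities of the null-additive and meager-additive ideals.
Pawlikowski~\cite{Paw85} introduced these two cardinals as transitive
additivities, and Bartoszy\'nski and Judah~\cite{BJ94} and Shelah~\cite{She95}
described the ideals combinatorially. Our goal is to show that the three
cardinals can appear in every order allowed by $\non(\NA)\leq\non(\MA)$.

We first fix some notation.

\begin{notation}\
\begin{enumerate}[label=\rm(\arabic*)]
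\item $\Nwf$ and $\Mwf$ are the null and the meager ideal on $2^\omega$. For the
cardinals of Cicho\'n's diagram, and for $\pfrak$ and $\sfrak$,
see~\cite{BJ95,Bla10}. We use the standard facts
$\pfrak\leq\add(\Mwf)=\min\{\bfrak,\cov(\Mwf)\}$ and $\sfrak\leq\non(\Nwf)$.
\item The letter $b$ denotes a sequence of positive integers, and
$\prod b:=\prod_{n<\omega}b(n)$. Throughout, $g(n):=2^{n^2}$.
\item A function $\varphi$ \emph{localizes} $x\in\omega^\omega$ if
$|\varphi(n)|\leq n$ for all $n$, and $x(n)\in\varphi(n)$ for almost all $n$.
\item We write $\lessdot$ for ``is a complete subalgebra (or suborder) of'', FS
for ``finite support'', and \emph{fam} for ``finitely additive probability
measure''.
\end{enumerate}
\end{notation}

A set $X\subseteq2^\omega$ is \emph{null-additive} if $X+A\in\Nwf$ for all
$A\in\Nwf$, and \emph{meager-additive} if $X+A\in\Mwf$ for all $A\in\Mwf$. These
sets form the ideals $\NA$ and $\MA$. We need only the following facts about
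them, all of which are reviewed in~\cite{CMR24}.

\begin{theorem}\label{known}\
\begin{enumerate}[label=\rm(\arabic*)]
\item \emph{(\cite{Paw85})} $\non(\NA)$ is the least size of a set
$X\subseteq\prod b$, for some $b$, such that no single $\varphi$ localizes all
members of $X$.
\item \emph{(\cite{BJ94})} $\non(\MA)$ is the least size of a set
$X\subseteq\prod b$, for some $b$, such that there are no interval partition
$\langle I_n\mid n<\omega\rangle$ and $h\in\omega^\omega$ with
$\forall x\in X\,\forall^\infty n\,\exists k\in I_n\colon x(k)=h(k)$.
\item \emph{(\cite{Paw85})} $\add(\Nwf)=\min\{\bfrak,\non(\NA)\}$ and
$\add(\Mwf)=\min\{\bfrak,\non(\MA)\}$.
\item \emph{(\cite{She95})} $\NA\subseteq\MA$, so $\non(\NA)\leq\non(\MA)$.
\end{enumerate}
\end{theorem}

This leaves three possible strict orders.

\begin{problem}[{\cite[Sec.~1 and~5]{CMR24}}]\label{prob}
Which of the following are consistent?
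\begin{enumerate}[label=\rm(\alph*)]
\item $\bfrak<\non(\NA)<\non(\MA)$.
\item $\non(\NA)<\non(\MA)<\bfrak$.
\item $\non(\NA)<\bfrak<\non(\MA)$.
\end{enumerate}
\end{problem}

The main theorem of Cardona, Mej\'ia and Rivera-Madrid~\cite[Thm.~D]{CMR24}
settles~(c). It implies that, under GCH, any uncountable regular values with
$\non(\NA)\leq\bfrak\leq\non(\MA)$ can be forced by a ccc poset. The study of
these ideals continued in~\cite{Car25,CMR25,Cie26,CMR26}, but to our knowledge
(a) and (b) have remained open.

Order~(b) is really a question about Cicho\'n's diagram. By
Theorem~\ref{known}, $\non(\MA)<\bfrak$ is equivalent to $\cov(\Mwf)<\bfrak$, and
in that case $\non(\MA)=\cov(\Mwf)$ and $\non(\NA)=\add(\Nwf)$. So (b) says that
\[\add(\Nwf)<\cov(\Mwf)<\bfrak.\]
FS iterations force $\non(\Mwf)\leq\cov(\Mwf)$, countable support iterations give
$\cfrak\leq\aleph_2$, and adding uncountably many random reals gives
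$\cov(\Mwf)=\aleph_1$. Even the weaker statement
$\aleph_1<\cov(\Mwf)<\non(\Mwf)$ was an old problem of Miller, which
Brendle~\cite{Bre23} solved with his shattered iterations. In one of Brendle's
two models $\bfrak=\cov(\Mwf)$, and in the other $\bfrak$ is conjectured to be
$\aleph_1$. Our main result is the following.

\begin{teorema}\label{thmA}
Let $\kappa\leq\lambda$ be uncountable regular cardinals with
$\lambda^{<\kappa}=\lambda$. Then there is a ccc complete Boolean algebra forcing
\begin{align*}
\add(\Nwf)=\non(\NA)=\aleph_1
&\leq\pfrak=\add(\Mwf)=\cov(\Mwf)=\non(\MA)=\kappa\\
&\leq\bfrak=\sfrak=\cov(\Nwf)=\non(\Nwf)=\cfrak=\lambda.
\end{align*}
\end{teorema}

This determines all of Cicho\'n's diagram, and for $\aleph_1<\kappa<\lambda$ it
gives~(b). We also obtain~(a), with arbitrary regular values.

\begin{teorema}\label{thmB}
Let $\theta_0\leq\theta_1\leq\theta_2$ be uncountable regular cardinals with
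$\theta_2^{<\theta_0}=\theta_2$. Then there is a ccc poset forcing
\[\bfrak=\theta_0\leq\non(\NA)=\theta_1\leq\non(\MA)=\cfrak=\theta_2.\]
\end{teorema}

Together with~\cite[Thm.~D]{CMR24}, these theorems yield:

\begin{corolario}\label{corC}
Assume GCH. Let $\theta\leq\kappa$ and $\beta$ be uncountable regular cardinals
such that $\beta\leq\kappa$ or $\theta=\aleph_1$. Then some ccc poset forces
$\non(\NA)=\theta$, $\non(\MA)=\kappa$ and $\bfrak=\beta$. In particular, every
ordering of these three cardinals, strict or not, that respects
$\non(\NA)\leq\non(\MA)$ is consistent with $\mathrm{ZFC}$.
\end{corolario}

The corollary misses one range of regular values, namely
$\aleph_1<\non(\NA)\leq\non(\MA)<\bfrak$. We do not know whether this is
consistent (see Section~\ref{sec:open}).

Let us describe the methods. For Theorem~\ref{thmA} we add $\kappa$ random reals
and then iterate Laver forcing with ultrafilters $\lambda$ times. Each iterand
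carries a strictly positive fam. At a limit stage we replace the direct limit by
the Boolean algebra determined by the bounded martingales
(Section~\ref{sec:zfc}). This limit carries a strictly positive fam again, so it
is ccc, and it has a preservation theorem that keeps $\cov(\Mwf)$ small
(Section~\ref{sec:pres}).

Several ideas here come from earlier work. Starting from a measure algebra,
adding partial generics along a second dimension, and proving the ccc with fams
are ideas of Brendle~\cite{Bre23}, whose limit stages are amalgamated limits.
Matrices with coherent ultrafilters go back to Blass and Shelah~\cite{BS89}. Least
superharmonic majorants in finitely additive probability come from Dubins and
Savage~\cite{DS65}. The effect of fams on $\add(\Nwf)$ was found by
Kamburelis~\cite{Kam89}.

For Theorem~\ref{thmB} we use the ultrafilter limits of Goldstern, Mej\'ia and
Shelah~\cite{GMS16} along a matrix iteration, as in Brendle, Cardona and
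Mej\'ia~\cite{BCM21}. In~\cite{BCM21,CMR24} each iterand is restricted to one
row, which bounds $\non(\Mwf)$ by the cofinality of the height. We extend the
method to iterands that are reinterpreted in every row, as in~\cite{Mej13}.

\section{ZFC results: martingale limits}\label{sec:zfc}

For a complete Boolean algebra $\Bor$, let $C(\Bor)$ be the space of continuous
real functions on its Stone space. We identify its members with the $\Bor$-names
for reals that are bounded by a ground model constant, and we identify
$a\in\Bor$ with its characteristic function. The following facts are classical
(see~\cite{LZ71}).
\begin{itemize}
\item $C(\Bor)$ is a Dedekind complete vector lattice with strong unit $1$.
\item Every Dedekind complete vector lattice with a strong unit $1$ has the form
$C(\Bor)$, where $\Bor=\{a\mid a\wedge(1-a)=0\}$.
\end{itemize}
Suprema and infima are always taken in the lattice $C(\Bor)$. They agree with
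those computed in the generic extension, and they extend the joins and meets of
$\Bor$. If $\Aor\lessdot\Bor$, the inclusion $C(\Aor)\subseteq C(\Bor)$ preserves
them.

\begin{definition}
Let $\Aor\lessdot\Bor$. A \emph{conditional measure} is a positive linear map
$E\colon C(\Bor)\to C(\Aor)$ which is the identity on $C(\Aor)$ and is
\emph{faithful}, that is, $f\geq0$ and $Ef=0$ imply $f=0$.
\end{definition}

We do not require $E$ to preserve infinite suprema. Note that
\begin{equation}\label{module}
E(uf)=uE(f)\qquad\text{for }u\in C(\Aor),\ f\in C(\Bor).
\end{equation}
Indeed, for $a\in\Aor$ and $0\leq f\leq1$ we have $0\leq E(af)\leq a$ and
$0\leq E((1-a)f)\leq1-a$, so $E(af)=aE(f)$. The general case follows by linearity
and uniform approximation.

For example, if $\dot\nu$ is an $\Aor$-name of a strictly positive fam on a
complete Boolean algebra $\dot\Qor$, then $f\mapsto\int f\,d\dot\nu$ is a
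conditional measure from $C(\Aor*\dot\Qor)$ to $C(\Aor)$.

\begin{definition}\label{def:meas}
A \emph{measured iteration} consists of complete Boolean algebras $\Bor_\xi$,
indexed by an initial segment of the ordinals, and conditional measures
$E_{\eta,\xi}\colon C(\Bor_\xi)\to C(\Bor_\eta)$ for $\eta\leq\xi$, such that:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\Bor_0$ carries a strictly positive fam $\mu_0$.
\item If $\eta\leq\zeta\leq\xi$, then $\Bor_\eta\lessdot\Bor_\xi$ and
$E_{\eta,\zeta}E_{\zeta,\xi}=E_{\eta,\xi}$. Hence $E_{\eta,\xi}$ extends
$E_{\eta,\zeta}$, and we just write $E_\eta$.
\item For limit $\delta$, the map $f\mapsto\langle E_\eta f\mid\eta<\delta\rangle$
is an order isomorphism from $C(\Bor_\delta)$ onto the space of
\emph{martingales}. These are the uniformly bounded sequences
$\langle f_\eta\mid\eta<\delta\rangle$ with $f_\eta\in C(\Bor_\eta)$ and
$E_\eta f_\zeta=f_\eta$ for $\eta\leq\zeta<\delta$, ordered termwise.
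\end{enumerate}
A \emph{subiteration} is an increasing sequence $\Aor_\xi\lessdot\Bor_\xi$ such
that $E_\eta$ maps $C(\Aor_\xi)$ into $C(\Aor_\eta)$ for $\eta\leq\xi$ and, for
limit $\delta$,
\begin{equation}\label{sublimit}
C(\Aor_\delta)=\{f\in C(\Bor_\delta)\mid
\forall\eta<\delta\colon E_\eta f\in C(\Aor_\eta)\}.
\end{equation}
\end{definition}

The functional $\mu(f):=\int E_0f\,d\mu_0$ is positive and faithful. It restricts
to a strictly positive fam on each $\Bor_\xi$, so \emph{every $\Bor_\xi$ is ccc}.

Let $\langle\eta_k\mid k<\omega\rangle$ be increasing. A uniformly bounded
sequence $h_k\in C(\Bor_{\eta_k})$ is a \emph{supermartingale} if
$E_{\eta_k}h_{k+1}\leq h_k$ for all $k$, and a \emph{submartingale} if the reverse
inequalities hold.

\begin{theorem}\label{limit}
Let $\delta$ be a limit ordinal. Every measured iteration
$\langle\Bor_\xi\mid\xi<\delta\rangle$ can be continued to stage $\delta$, and
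then so can each of its subiterations. Moreover:
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\cf(\delta)>\omega$, then $\Bor_\delta=\bigcup_{\xi<\delta}\Bor_\xi$,
and likewise for subiterations.
\item Suppose $\langle\eta_k\mid k<\omega\rangle$ is increasing and cofinal in
$\delta$, and $F\subseteq C(\Bor_\delta)$ is non-empty. If $\langle h_k\rangle$ is
a supermartingale with $E_{\eta_k}f\leq h_k$ for all $f\in F$ and all $k$, then
$E_{\eta_k}(\sup F)\leq h_k$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be the ordered vector space of martingales. The constant sequence $1$ is
a strong unit. Identify $f\in C(\Bor_\eta)$ with the martingale that is equal to
$f$ from $\eta$ on.

\emph{Case $\cf(\delta)=\omega$.} Martingales correspond to their restrictions to
$\langle\eta_k\rangle$, so we index them by $k$. Let $F\subseteq X$ be non-empty
and bounded above. By recursion on the ordinal $i$, define
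\[u^0_k:=\sup_{f\in F}f_k,\qquad u^{i+1}_k:=E_{\eta_k}u^i_{k+1},\qquad
u^i_k:=\sup_{i'<i}u^{i'}_k\quad(i\text{ limit}).\]
We use only that the maps $E_{\eta_k}$ are monotone. By induction, each $u^i$ is
a submartingale, the $u^i$ increase with $i$, and each $u^i$ lies below every
supermartingale that majorizes $F$. One such supermartingale is a constant, so
the suprema exist. For some $i$ we have $u^{i+1}=u^i$. Then $u^i$ is a
martingale, and it is the supremum of $F$ in $X$.

Thus $X$ is a Dedekind complete vector lattice, so $X=C(\Bor_\delta)$ for a
complete Boolean algebra $\Bor_\delta$, and (2) holds.

The inclusion $C(\Bor_\eta)\subseteq X$ preserves suprema. Indeed, suppose
$f=\sup F$ in $C(\Bor_\eta)$ and $h\in X$ majorizes $F$. For $\zeta\geq\eta$ we
get $h_\zeta\geq f$ because $\Bor_\eta\lessdot\Bor_\zeta$, and so $h\geq f$.
Hence $\Bor_\eta\lessdot\Bor_\delta$. Define $E_{\eta,\delta}f:=f_\eta$. If
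$f\geq0$ and $f_\eta=0$, then $f_\zeta=0$ for all $\zeta\geq\eta$, so this map is
faithful. The other requirements are clear.

Given a subiteration, the right side of~\eqref{sublimit} is a linear subspace
containing $1$. If $F$ is contained in it, then $u^i_k\in C(\Aor_{\eta_k})$ for
all $i$ and $k$. So the subspace is closed under bounded suprema, and therefore it
equals $C(\Aor_\delta)$ for some $\Aor_\delta\lessdot\Bor_\delta$.

\emph{Case $\cf(\delta)>\omega$.} Let $f\in X$. By~\eqref{module}, for
$\eta\leq\zeta<\delta$,
\[\mu(f_\zeta^2)-\mu(f_\eta^2)=\mu\big((f_\zeta-f_\eta)^2\big)\geq0.\]
A non-decreasing $\delta$-sequence of reals is eventually constant. Since $\mu$ is
faithful, $f$ is eventually constant too. So
$X=\bigcup_{\xi<\delta}C(\Bor_\xi)$.

The algebra $\Bor_\delta:=\bigcup_{\xi<\delta}\Bor_\xi$ is ccc because it carries
$\mu$, and it is closed under countable joins. Hence it is complete,
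$\Bor_\xi\lessdot\Bor_\delta$, and $X=C(\Bor_\delta)$. For the same reason
$\bigcup_{\xi<\delta}\Aor_\xi$ is a complete subalgebra, and it
satisfies~\eqref{sublimit}.
\end{proof}

\section{Preservation and ultrafilter limits}\label{sec:pres}

\subsection{Avoiding slaloms along measured iterations}

A \emph{slalom of order $k$} is a function $S$ with $S(n)\subseteq g(n)$ and
$|S(n)|\leq2^{kn}$ for all $n$. A \emph{slalom} is a slalom of some order. A real
$r\in\prod g$ \emph{avoids $S$ from $m$} if $r(n)\notin S(n)$ for all $n\geq m$.
It \emph{avoids $S$} if this holds for some $m$.

Fix a measured iteration $\langle\Bor_\xi\mid\xi\leq\pi\rangle$, a subiteration
$\langle\Aor_\xi\mid\xi\leq\pi\rangle$, and a $\Bor_0$-name $\dot r$ of a member of
$\prod g$. For a name $\dot S$ of a slalom, put
\[H_m(\dot S):=\bv{\exists n\geq m\colon\dot r(n)\in\dot S(n)}.\]

\begin{definition}
For $\eta\leq\xi\leq\pi$, let $(\star)_{\eta,\xi}$ be the following statement:
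for every $k$ and every $\Aor_\xi$-name $\dot S$ of a slalom of order $k$,
\[\inf_{m<\omega}E_\eta H_m(\dot S)=0.\]
\end{definition}

Thus $(\star)_{\xi,\xi}$ says that $\dot r$ is forced to avoid every slalom of
$V^{\Aor_\xi}$. By faithfulness, it follows from $(\star)_{\eta,\xi}$ for any
$\eta\leq\xi$.

\begin{theorem}\label{pres}
Assume $(\star)_{0,0}$, and $(\star)_{\xi,\xi+1}$ for all $\xi<\pi$. Then
$(\star)_{\eta,\xi}$ holds for all $\eta\leq\xi\leq\pi$.
\end{theorem}

\begin{proof}
We use induction on $\xi$, and it suffices to treat $\eta<\xi$. Let $\dot S$ be an
$\Aor_\xi$-name of a slalom of order $k$. For $\zeta\leq\xi$ define
\begin{gather*}
a_n:=\bv{\dot r(n)\in\dot S(n)},\qquad
\sigma^\zeta_m:=\min\Big\{1,\sum_{n\geq m}E_\zeta a_n\Big\},\\
\dot S^\zeta(n):=\big\{i<g(n)\ \big|\ E_\zeta\bv{i\in\dot S(n)}>2^{-n}\big\}.
\end{gather*}
Then $\dot S^\zeta$ is an $\Aor_\zeta$-name. It names a slalom of order $k+1$,
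because $\sum_iE_\zeta\bv{i\in\dot S(n)}\leq2^{kn}$. By~\eqref{module},
\[E_\zeta a_n=\sum_{i<g(n)}\bv{\dot r(n)=i}\cdot E_\zeta\bv{i\in\dot S(n)}.\]
So $E_\zeta a_n\leq2^{-n}$ whenever $\dot r(n)\notin\dot S^\zeta(n)$. Therefore
\begin{equation}\label{est}
\sigma^\zeta_m\leq H_m(\dot S^\zeta)+2^{1-m}.
\end{equation}

\emph{Successor case, $\xi=\zeta+1$.} For $M>m$ we have
$H_m(\dot S)\leq\sum_{m\leq n<M}a_n+H_M(\dot S)$. Hence
$E_\zeta H_m(\dot S)\leq\sigma^\zeta_m+E_\zeta H_M(\dot S)$. By
$(\star)_{\zeta,\xi}$ we get $E_\zeta H_m(\dot S)\leq\sigma^\zeta_m$. Now
\eqref{est} gives, for $\eta\leq\zeta$,
\[E_\eta H_m(\dot S)\leq E_\eta H_m(\dot S^\zeta)+2^{1-m}.\]
The right side decreases to $0$ by $(\star)_{\eta,\zeta}$.

\emph{Case $\cf(\xi)>\omega$.} By Theorem~\ref{limit}(1), $\dot S$ is an
$\Aor_\zeta$-name for some $\zeta<\xi$, and the induction hypothesis applies.

\emph{Case $\cf(\xi)=\omega$.} Choose $\eta=\eta_0<\eta_1<\cdots$ cofinal in
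$\xi$. Fix $m$ and put $h_l:=\sigma^{\eta_l}_m$. For $M>m$, \eqref{est} gives
\[h_{l+1}\leq\sum_{m\leq n<M}E_{\eta_{l+1}}a_n+H_M(\dot S^{\eta_{l+1}})+2^{1-M}.\]
Apply $E_{\eta_l}$ and use $h_{l+1}\leq1$ to obtain
\[E_{\eta_l}h_{l+1}\leq h_l+E_{\eta_l}H_M(\dot S^{\eta_{l+1}})+2^{1-M}.\]
By $(\star)_{\eta_l,\eta_{l+1}}$, the last two terms decrease to $0$ as
$M\to\infty$. So $\langle h_l\rangle$ is a supermartingale.

Also $E_{\eta_l}\big(\bigvee_{m\leq n<M}a_n\big)\leq h_l$ for all $l$ and $M$, and
$H_m(\dot S)$ is the supremum of these finite joins. By
Theorem~\ref{limit}(2) and~\eqref{est},
\[E_\eta H_m(\dot S)\leq h_0\leq H_m(\dot S^\eta)+2^{1-m}.\]
The right side decreases to $0$ by $(\star)_{\eta,\eta}$.
\end{proof}

\subsection{Laver forcing with an ultrafilter}

All ultrafilters on $\omega$ are non-principal. For an ultrafilter $U$, the poset
$\Lor(U)$ consists of the trees $T\subseteq\omega^{<\omega}$ with a stem $s$ such
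that $\{i\mid t^\frown i\in T\}\in U$ whenever $s\subseteq t\in T$. It is ordered
by inclusion. Its generic real $\ell$ dominates the ground model reals, and the
range of $\ell$ is a pseudo-intersection of $U$.

Let $F_s$ be the filter on $\ro(\Lor(U))$ generated by the trees with stem $s$.
The next lemma is well known (see~\cite{JS91,She04}). We recall the argument.

\begin{lemma}\label{laver}\
\begin{enumerate}[label=\rm(\arabic*)]
\item Each $F_s$ is an ultrafilter, and $a\in F_s$ iff
$\{i\mid a\in F_{s^\frown i}\}\in U$.
\item Let $M\subseteq N$ be transitive models of $\mathrm{ZFC}$ with ultrafilters
$U_0\in M$ and $U\in N$ such that $U_0\subseteq U$. Then every maximal antichain
of $\Lor(U_0)$ in $M$ is maximal in $\Lor(U)$, and $F_s^N$ extends $F_s^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be open dense. Give a node rank $0$ if it is the stem of a member of $D$.
Otherwise give it the least rank $\gamma$ such that ultrafilter-many of its
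successors have rank below $\gamma$. Every node has a rank. If not, there would
be a condition all of whose nodes from the stem on are unranked, and it would
have no extension in $D$.

For (1), let $D$ be the set of trees deciding $a$. Use induction on the rank, and
glue trees with stems $s^\frown i$ into a tree with stem $s$.

For (2), compute the ranks in $M$. Descending in rank from its stem, any
$T\in\Lor(U)$ reaches a node of rank $0$. So $T$ is compatible with a member of
$D$. The claim about $F_s$ is now immediate.
\end{proof}

Fix positive weights $w_s$ for $s\in\omega^{<\omega}$ such that $\sum_sw_s=1$ and
$\sum\{w_s\mid\langle0\rangle\subseteq s\}=\frac12$. Then
\[\nu(a):=\sum\{w_s\mid a\in F_s\}\]
is a strictly positive fam on $\ro(\Lor(U))$, and $\nu\bv{\ell(0)=0}=\frac12$.

In the next two lemmas, $M\subseteq N$ are transitive models of ZFC, $U_0\in M$ is
an ultrafilter, and $r\in N\cap\prod g$ avoids all slaloms of $M$. Consider the
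following property of an ultrafilter $U\supseteq U_0$ in $N$.
\begin{itemize}
\item[$(\dagger)$] Whenever $\langle S_i\mid i<\omega\rangle\in M$ is a sequence of
slaloms of a fixed order, $S$ is its pointwise $U_0$-limit, and $r$ avoids $S$
from $m$, then $\{i\mid r\text{ avoids }S_i\text{ from }m\}\in U$.
\end{itemize}

\begin{lemma}\label{extend}
In $N$ there is an ultrafilter $U\supseteq U_0$ satisfying $(\dagger)$.
\end{lemma}

\begin{proof}
We check the finite intersection property. Take $A\in U_0$ and, for $j<l$,
sequences $\langle S^j_i\mid i<\omega\rangle\in M$ of order at most $k$ with limits
$S^j$. Suppose that $r$ avoids $S^j$ from $m_j$.

In $M$, choose $i_0<i_1<\cdots$ in $A$ such that $S^j_{i_p}\rest p=S^j\rest p$ for
all $j<l$ and $p<\omega$. Put
\[R(n):=\bigcup_{j<l}\bigcup_{p\leq n}S^j_{i_p}(n).\]
This is a slalom of order $k+l+1$ in $M$, so $r$ avoids it from some $p$. For
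$n<p$ we have $S^j_{i_p}(n)=S^j(n)$, and for $n\geq p$ we have
$S^j_{i_p}(n)\subseteq R(n)$. So $r$ avoids $S^j_{i_p}$ from $m_j$ for every
$j<l$, and $i_p\in A$.
\end{proof}

\begin{lemma}\label{step}
Assume that $U$ satisfies $(\dagger)$, and let $\dot S\in M$ be an
$\Lor(U_0)$-name of a slalom of order $k$. Then in $N$,
\[\lim_{m\to\infty}\nu\bv{\exists n\geq m\colon r(n)\in\dot S(n)}=0.\]
\end{lemma}

\begin{proof}
For $t\in\omega^{<\omega}$, let $S_t(n)$ be the unique set with
$\bv{\dot S(n)=S_t(n)}\in F_t$. By Lemma~\ref{laver}, this is the same in $M$ and
in $N$, the family $\langle S_t\rangle_t$ is in $M$, and $S_t$ is the $U_0$-limit
of $\langle S_{t^\frown i}\mid i<\omega\rangle$.

Fix $s$, and choose $m$ such that $r$ avoids $S_s$ from $m$. By $(\dagger)$, there
is a $T\in\Lor(U)$ with stem $s$ such that $r$ avoids $S_t$ from $m$ whenever
$s\subseteq t\in T$. If some $T'\leq T$ with stem $t$ forced $r(n)\in\dot S(n)$
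for some $n\geq m$, then $r(n)\in S_t(n)$, which is false. So $T$ forces that $r$
avoids $\dot S$ from $m$.

Hence, for each $s$, the Boolean value in the statement is outside $F_s$ for all
large $m$. As $\sum_sw_s$ converges, the lemma follows.
\end{proof}

\subsection{Ultrafilter limits along matrices}

The rest of this section is used only for Theorem~\ref{thmB}. The first poset
below is the usual bounded localization forcing. The second is the poset
from~\cite{CMR24}, with different notation.

\begin{definition}
The conditions of both posets are pairs $(s,F)$, where $s$ is the \emph{stem} and
$F\subseteq\prod b$ is finite. In both, $(t,F')\leq(s,F)$ requires $s\subseteq t$
and $F\subseteq F'$.
\begin{enumerate}[label=\rm(\arabic*)]
\item In $\Qor_b$, the stem is a finite sequence with
$s(n)\in[\omega]^{\leq n}$, and $|F|\leq|s|$. The order also requires
$x(n)\in t(n)$ for $x\in F$ and $|s|\leq n<|t|$.
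\item In $\Por_b$, the stem is a finite sequence of \emph{blocks}, which are
functions into $\omega$ defined on consecutive non-empty finite intervals starting
at $0$. The order also requires that each $x\in F$ agrees at some point with each
block of $t$ that is not in $s$.
\end{enumerate}
\end{definition}

The poset $\Qor_b$ is $\sigma$-linked, and it adds a function localizing all
ground model members of $\prod b$. In $\Por_b$, finitely many conditions with the
same stem have a common extension with that stem. This poset adds a pair $(I,h)$
that works as in Theorem~\ref{known}(2) for all ground model members of
$\prod b$.

For $\bar x\in(\prod b)^k$, write $(s,\bar x)$ for
$(s,\operatorname{ran}\bar x)$. In the case of $\Qor_b$ we require $k\leq|s|$. The
conditions $(s,\bar x)$ with fixed $s$ and $k$ form a \emph{piece}. Since
$(\prod b)^k$ is compact, a sequence $q_j=(s,\bar x_j)$ in a piece has a
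\emph{limit} $(s,\lim_D\bar x_j)$ along any ultrafilter $D$.

\begin{lemma}\label{compact}\
\begin{enumerate}[label=\rm(\arabic*)]
\item In either poset, suppose $q\leq(s_l,\bar x_l)$ for $l<L$. Then there are
neighborhoods $O_l$ of $\bar x_l$ such that $q$ and the $(s_l,\bar y_l)$, $l<L$,
have a common extension whenever $\bar y_l\in O_l$. In $\Por_b$, it can be taken
with the same stem as $q$.
\item Let $M\subseteq N$ be transitive models of $\mathrm{ZFC}$ with $b\in M$.
Maximal antichains of $\Por_b$ in $M$ remain maximal in $N$. For
$a\in\ro(\Por_b)^M$, the set $\{\bar x\in(\prod b)^k\mid(s,\bar x)\leq a\}$ is
closed, and it has the same code in $M$ and in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $q=(t,F)$. In $\Qor_b$, first extend $t$ until
$|t|\geq|F|+\sum_l|\bar x_l|$. Let $O_l$ consist of the tuples that agree with
$\bar x_l$ on the coordinates covered by $t$. Then
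$(t,F\cup\bigcup_l\operatorname{ran}\bar y_l)$ is a common extension.

(2) Conditions with incomparable stems are incompatible. If $s\subseteq t$, then
$(s,F)$ and $(t,F')$ are compatible iff $(t,F)\leq(s,F)$. So compatibility of
$(s,\bar x)$ with a fixed condition is a clopen property of $\bar x$. For an
antichain $A\in M$, the tuples $\bar x$ such that $(s,\bar x)$ is incompatible with
all members of $A$ therefore form a compact set coded in $M$. In any such set, the
points of $M$ are dense. Apply this to a maximal antichain, and to a maximal
antichain below $\neg a$.
\end{proof}

\begin{definition}\label{def:matrix}
Let $\theta$ be uncountable and regular. A \emph{compact matrix} of height $\theta$
and length $\pi$ consists of FS iterations
$\langle\Por_{\alpha,\xi}\mid\xi\leq\pi\rangle$ for $\alpha\leq\theta$, with
extensions $V_{\alpha,\xi}$, as follows. Each $\xi<\pi$ has a \emph{type} and an
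ordinal $\Delta(\xi)<\theta$. The $\xi$-th iterand of row $\alpha$ is trivial when
$\alpha<\Delta(\xi)$. When $\alpha\geq\Delta(\xi)$, it is:
\begin{description}
\item[type 0] a fixed $\sigma$-centered poset of $V_{\Delta(\xi),\xi}$ whose
underlying set $Z_\xi$ is given in the ground model;
\item[type 1] $\Qor_b$ as computed in $V_{\Delta(\xi),\xi}$;
\item[type 2] $\Por_b$ as computed in $V_{\alpha,\xi}$.
\end{description}
In types 1 and 2, $b$ is a fixed member of $V_{\Delta(\xi),\xi}$.
\end{definition}

All these posets are ccc. By Lemma~\ref{compact}(2) and the standard theory of
matrix iterations~\cite{BS89,BF11,Mej13}, we have
$\Por_{\alpha,\xi}\lessdot\Por_{\alpha',\xi'}$ for $\alpha\leq\alpha'$ and
$\xi\leq\xi'$. Also, every set of fewer than $\theta$ reals in $V_{\theta,\xi}$
belongs to $V_{\alpha,\xi}$ for some $\alpha<\theta$.

The following is a standard preservation argument, as in~\cite{BF11,Mej13}.

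\begin{lemma}\label{nonloc}
In a compact matrix, if $c\in V_{\alpha+1,\eta_0}$ is not localized by any member
of $V_{\alpha,\eta_0}$, then it is not localized by any member of
$V_{\alpha,\pi}$.
\end{lemma}

\begin{proof}
Let $\xi>\eta_0$ be the first stage at which this fails. Take $q\in\Por_{\alpha+1,\xi}$
forcing $c(n)\in\dot\varphi(n)$ for all $n\geq m$, where $\dot\varphi$ is a
$\Por_{\alpha,\xi}$-name and $|\dot\varphi(n)|\leq n$ is forced. We find
$\eta\in[\eta_0,\xi)$ and $\varphi^*\in V_{\alpha,\eta}$ localizing $c$, in an
extension whose generic contains $q\rest\eta$. This is a contradiction.

If $\xi$ is a limit, take $\eta\geq\eta_0$ with $q\in\Por_{\alpha+1,\eta}$. In
$V_{\alpha,\eta}$, interpret $\dot\varphi$ as some $\varphi^*$ along a decreasing
sequence in $\Por_{\alpha,\xi}/\Por_{\alpha,\eta}$. The members of this sequence
are also conditions of $\Por_{\alpha+1,\xi}/\Por_{\alpha+1,\eta}$. So $\varphi^*$
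localizes $c$.

Suppose $\xi=\eta+1$. By minimality, $\Delta(\eta)\leq\alpha$. In types 0 and 1 the
iterand belongs to $V_{\alpha,\eta}$, and we interpret $\dot\varphi$ along a
decreasing sequence below $q(\eta)$. In type 2, let $\varphi^*(n)$ be the set of
all $i$ such that some condition with the stem of $q(\eta)$ forces
$i\in\dot\varphi(n)$. By Lemma~\ref{compact}(2),
$\varphi^*\in V_{\alpha,\eta}$. By centeredness, $|\varphi^*(n)|\leq n$. So
$\varphi^*$ localizes $c$.
\end{proof}

Call $p\in\Por_{\theta,\pi}$ \emph{determined} if the following holds for each
$\xi\in\supp p$. In type 0, $p(\xi)$ is a ground model element of $Z_\xi$. In
types 1 and 2, $p(\xi)=(s,\dot{\bar x})$, where the piece is given in the ground
model, and in type 1 $\dot{\bar x}$ is a $\Por_{\Delta(\xi),\xi}$-name. The usual
induction shows that determined conditions are dense.

A sequence of determined conditions is \emph{uniform} if the supports form a
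$\Delta$-system and, at each coordinate of the root, all the conditions use the
same element of $Z_\xi$ (type 0) or the same piece (types 1 and 2).

\begin{theorem}\label{frechet}
If $\langle p_j\mid j<\omega\rangle$ is a uniform sequence in a compact matrix,
then some condition forces that infinitely many $p_j$ belong to the generic
filter.
\end{theorem}

\begin{proof}
Let $R$ be the root and $R_j:=\supp p_j\smallsetminus R$. In this proof
$\Bor_{\alpha,\xi}:=\ro(\Por_{\alpha,\xi})$ and $\Bor_\xi:=\Bor_{\theta,\xi}$, and
$G(\xi)$ is the generic filter of the $\xi$-th iterand.

\emph{Step 1: projections.} Let $L_\eta a$ be the largest element of $\Bor_\eta$
below $a$. For $\xi\in R_j$ and $a\in\Bor_{\xi+1}$, let $\Box^j_\xi a\in\Bor_\xi$
be the Boolean value of the following statement:
\begin{itemize}
\item in types 0 and 1, ``$p_j(\xi)$ forces $a$'';
\item in type 2, ``some condition with the stem of $p_j(\xi)$ forces $a$''.
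\end{itemize}
If $R_j\cap[\eta,\xi)=\{\xi_1<\dots<\xi_l\}$, define
\[\Box^j_{\eta,\xi}:=L_\eta\,\Box^j_{\xi_1}L_{\xi_1+1}\cdots
\Box^j_{\xi_l}L_{\xi_l+1}\colon\Bor_\xi\to\Bor_\eta.\]
These maps have the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\Box^j_{\eta,\xi}$ preserves finite meets and is the identity on
$\Bor_\eta$.
\item $\Box^j_{\eta,\xi}=\Box^j_{\eta,\zeta}\Box^j_{\zeta,\xi}$ for
$\eta\leq\zeta\leq\xi$.
\item $\Box^j_{\eta,\xi}$ maps $\Bor_{\alpha,\xi}$ into $\Bor_{\alpha,\eta}$.
\item If $R\cap[\eta,\xi)=\emptyset$, then
$p_j\rest\eta\leq\Box^j_{\eta,\xi}(p_j\rest\xi)$.
\end{enumerate}
Only (iii) needs comment. For $L_\eta$ it holds because the projection of a join
of conditions is the join of their restrictions to $\eta$, in any row. For
$\Box^j_\xi$ in type 2 it follows from Lemma~\ref{compact}(2), and in the other
types it is clear.

For a $\Bor_\xi$-name $\dot A$ of a subset of $\omega$, define the
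$\Bor_\eta$-name $\Box_{\eta,\xi}\dot A$ by
$\bv{j\in\Box_{\eta,\xi}\dot A}:=\Box^j_{\eta,\xi}\bv{j\in\dot A}$.

\emph{Step 2: ultrafilters.} We construct names of ultrafilters
$D_{\alpha,\xi}\in V_{\alpha,\xi}$, increasing in both indices, such that the
following is forced for $D_\xi:=D_{\theta,\xi}$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\eta\leq\xi$ and $\Box_{\eta,\xi}\dot A\in D_\eta$, then
$\dot A\in D_\xi$.
\item Let $\xi$ have type 1 or 2, and let $\bar q$ be a sequence in one piece of
the iterand, taken from $V_{\Delta(\xi),\xi}$ in type 1 and from $V_{\theta,\xi}$
in type 2. If the $D_\xi$-limit of $\bar q$ is in $G(\xi)$, then
$W(\bar q):=\{j\mid q_j\in G(\xi)\}\in D_{\xi+1}$.
\end{enumerate}
The limit in (b) belongs to the iterand, because $D_\xi$ extends
$D_{\Delta(\xi),\xi}\in V_{\Delta(\xi),\xi}$.

At $\xi=0$, take any ultrafilter. At a later stage $\xi$ we define a proper filter
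$\Fwf\in V_{\theta,\xi}$ containing all the earlier ultrafilters. We also show
that each $\Fwf\cap V_{\alpha,\xi}$ has a $\Por_{\alpha,\xi}$-name. Then we choose
$D_{\alpha,\xi}$ by recursion on $\alpha$, containing
\[(\Fwf\cap V_{\alpha,\xi})\cup\bigcup_{\alpha'<\alpha}D_{\alpha',\xi}.\]
This is possible. If $A\in D_{\alpha',\xi}$ were disjoint from a member of $\Fwf$,
then $\omega\smallsetminus A\in\Fwf\cap V_{\alpha',\xi}\subseteq D_{\alpha',\xi}$.

\emph{Limit stage $\xi$.} Put the value of $\dot A$ in $\Fwf$ iff
$\Box_{\eta,\xi}\dot A\in D_\eta$ for some $\eta<\xi$. By (ii) and the induction
hypothesis (a), this then holds for all larger $\eta<\xi$. If
$p\in\Por_{\theta,\eta}$ forces $\dot A\subseteq\dot A'$, then by (i) it forces
$\Box_{\eta,\xi}\dot A\subseteq\Box_{\eta,\xi}\dot A'$. So the definition does not
depend on the choice of name. By (i), $\Fwf$ is a proper filter containing each
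$D_\eta$. By (iii), $\Fwf\cap V_{\alpha,\xi}$ is given by the same definition in
row $\alpha$. Property (a) is immediate.

\emph{Successor stage $\xi+1$.} Let $\Fwf$ be generated by $D_\xi$ and the sets
required by (b), of which there are none in type 0. By
Lemma~\ref{compact}(1) and genericity, $\Fwf$ is proper.

To check (a), suppose $\eta\leq\xi$ and $\Box_{\eta,\xi+1}\dot A\in D_\eta$. Then
$\Box_{\xi,\xi+1}\dot A\in D_\xi$ by (ii) and induction. This set is almost
contained in $\dot A$, because $\Box^j_{\xi,\xi+1}=L_\xi$ for all but at most one
$j$.

If $\alpha<\Delta(\xi)$, then $\Fwf\cap V_{\alpha,\xi+1}=D_{\alpha,\xi}$. For
$\alpha\geq\Delta(\xi)$, let $\Fwf_\alpha\subseteq\Fwf$ be the filter defined in
the same way in row $\alpha$. We show that
$\Fwf\cap V_{\alpha,\xi+1}\subseteq\Fwf_\alpha$.

Work in $V_{\theta,\xi}$. Let $\dot A\in V_{\alpha,\xi}$ be a name with respect to
the iterand of row $\alpha$. Suppose that $B\in D_\xi$, that $q$ is below the
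limits of $\bar q^l$ for $l<L$, and that
\[q\Vdash B\cap\bigcap_{l<L}W(\bar q^l)\subseteq\dot A.\]
It suffices to show that $q\Vdash\dot A\in\Fwf_\alpha$.

In types 0 and 1, consider the set of $j$ such that $q$ forces
``$j\in\bigcap_lW(\bar q^l)$ implies $j\in\dot A$''. It belongs to
$V_{\alpha,\xi}$ and contains $B$. So it is in $D_{\alpha,\xi}$, and we are done.

In type 2, write $q=(t,\bar x)$. Let $\bar z_j$ be the concatenation of $\bar x$
and the tuples of the $q^l_j$ for $l<L$, and let
$\bar z:=\lim_{D_\xi}\bar z_j$. Then $q=(t,\bar z)$. By
Lemma~\ref{compact}(1), for $D_\xi$-many $j$ the condition $(t,\bar z_j)$ extends
$q$ and all the $q^l_j$. So for $D_\xi$-many $j$,
\[\bar z_j\in K_j:=\{\bar y\mid(t,\bar y)\Vdash j\in\dot A\}.\]
By Lemma~\ref{compact}(2), $\langle K_j\rangle$ is a sequence of closed sets coded
in $V_{\alpha,\xi}$. Hence
\[K:=\big\{\bar y\ \big|\ \{j\mid O\cap K_j\neq\emptyset\}\in D_{\alpha,\xi}
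\text{ for every basic neighborhood $O$ of }\bar y\big\}\]
is a closed set coded in $V_{\alpha,\xi}$, and $\bar z\in K$.

Let $\bar y\in K\cap V_{\alpha,\xi}$. In $V_{\alpha,\xi}$, choose $\bar y_j\in K_j$
nearest to $\bar y$, and put $\bar y_j:=\bar y$ if $K_j$ is empty. Then $\bar y$ is
the $D_{\alpha,\xi}$-limit of the $\bar y_j$, so
$(t,\bar y)\Vdash\dot A\in\Fwf_\alpha$. Such points $\bar y$ are dense in $K$. By
Lemma~\ref{compact}(2), forcing $\dot A\in\Fwf_\alpha$ is a closed property of
$\bar y$. Therefore $q=(t,\bar z)$ forces it too.

\emph{Step 3: the limit condition.} Let $q$ have support $R$. For $\xi\in R$, let
$q(\xi)$ be the common value of the $p_j(\xi)$ in type 0, and their $D_\xi$-limit
in types 1 and 2. Put $W_\xi:=\{j\mid p_j\rest\xi\in G\}$. Then $q$ forces
$W_\pi\in D_\pi$. To see this, start from $W_0=\omega$. Cross each interval
disjoint from $R$ by (iv) and (a). Cross each coordinate of $R$ by (b), or
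trivially in type 0. Since $D_\pi$ is non-principal, $q$ is as required.
\end{proof}

\section{Consistency results}

We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\Bor_0$ be the measure algebra of $(\prod g)^\kappa$ with the product
$\mu_0$ of the uniform measures. Let $\langle r_\alpha\mid\alpha<\kappa\rangle$ be
its generic sequence, and let $\Bor_{\alpha,0}$ be the subalgebra depending on the
coordinates below $\alpha$.

We construct a measured iteration $\langle\Bor_\xi\mid\xi\leq\lambda\rangle$ and
subiterations $\langle\Bor_{\alpha,\xi}\mid\xi\leq\lambda\rangle$ for
$\alpha<\kappa$, increasing in $\alpha$. Write $\Bor_{\kappa,\xi}:=\Bor_\xi$, and
let $V_{\alpha,\xi}$ be the extension by $\Bor_{\alpha,\xi}$. We maintain:
\begin{enumerate}[label=\rm(I\arabic*)]
\item $\Bor_\xi=\bigcup_{\alpha<\kappa}\Bor_{\alpha,\xi}$ and
$|\Bor_\xi|\leq\lambda$.
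\item For each $\alpha<\kappa$ and $\eta\leq\xi$, $(\star)_{\eta,\xi}$ holds for the
$\alpha$-th subiteration and $r_\alpha$.
\end{enumerate}
By (I1) and the ccc, any name for a sequence of fewer than $\kappa$ reals is a
$\Bor_{\alpha,\xi}$-name for some $\alpha<\kappa$. At $\xi=0$, (I2) holds because
$r_\alpha$ is random over $V_{\alpha,0}$ and $\sum_n2^{kn}/g(n)<\infty$ for all
$k$.

\emph{Limit stages.} Use Theorem~\ref{limit}. Then (I2) follows from
Theorem~\ref{pres}. For (I1) we need only consider countable cofinality. A
martingale is then determined by countably many of its terms, and these lie in a
single row. The bound on the size follows from $\lambda^{\aleph_0}=\lambda$.

\emph{Successor stages.} A book-keeping function gives a $\Bor_\xi$-name of a
family $\Fwf_\xi$ of fewer than $\kappa$ subsets of $\omega$, all of whose finite
intersections are infinite. Since $\lambda$ is regular and
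$\lambda^{<\kappa}=\lambda$, we can arrange that every such family of the final
model occurs. Choose $\Delta(\xi)<\kappa$ such that the name is a
$\Bor_{\Delta(\xi),\xi}$-name.

By recursion on $\alpha\in[\Delta(\xi),\kappa]$, choose names of an increasing
sequence of ultrafilters $U_\alpha\in V_{\alpha,\xi}$ as follows.
\begin{itemize}
\item $U_{\Delta(\xi)}\supseteq\Fwf_\xi$.
\item $U_{\alpha+1}$ satisfies $(\dagger)$ for $V_{\alpha,\xi}$, $U_\alpha$ and
$r_\alpha$. This is possible by (I2) and Lemma~\ref{extend}.
\item At a limit $\alpha$, $U_\alpha$ extends the union of the earlier ones.
\end{itemize}
Then $U_\kappa=\bigcup_{\alpha<\kappa}U_\alpha$ satisfies $(\dagger)$ for every
$\alpha\in[\Delta(\xi),\kappa)$. Define
\[\Bor_{\alpha,\xi+1}:=
\begin{cases}
\Bor_{\alpha,\xi}*\ro(\Lor(\dot U_\alpha))&\text{if }\Delta(\xi)\leq\alpha\leq\kappa,\\
\Bor_{\alpha,\xi}&\text{if }\alpha<\Delta(\xi).
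\end{cases}\]
Let $E_{\xi,\xi+1}$ be integration with respect to $\nu$, and let
$E_{\eta,\xi+1}:=E_{\eta,\xi}E_{\xi,\xi+1}$. By Lemma~\ref{laver}(2), the rows are
complete subalgebras of one another, and $E_\xi$ maps $C(\Bor_{\alpha,\xi+1})$
into $C(\Bor_{\alpha,\xi})$.

Every name of a condition of $\Lor(U_\kappa)$ belongs to some row below $\kappa$.
So $\bigcup_{\alpha<\kappa}\Bor_{\alpha,\xi+1}$ is dense in $\Bor_{\xi+1}$. It is
also closed under countable joins, and (I1) follows by the ccc. The property
$(\star)_{\xi,\xi+1}$ holds by Lemma~\ref{step} if $\alpha\geq\Delta(\xi)$, and by
$(\star)_{\xi,\xi}$ otherwise. Theorem~\ref{pres} then gives (I2).

This completes the construction. The algebra $\Bor_\lambda$ is ccc and forces
$\cfrak\leq\lambda$. Any set of fewer than $\lambda$ reals appears in some
$V_{\kappa,\xi}$ with $\xi<\lambda$. Let $\ell_\xi$ be the Laver real added at
stage $\xi$. We check that $\Bor_\lambda$ forces the required values.

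\begin{enumerate}[label=$(\boxplus_{\arabic*})$,wide]
\item \emph{$\bfrak=\sfrak=\non(\Nwf)=\cfrak=\lambda$.} The real $\ell_\xi$
dominates $V_{\kappa,\xi}$, and its range is not split by any set in
$V_{\kappa,\xi}$.

\item \emph{$\pfrak=\add(\Mwf)=\cov(\Mwf)=\non(\MA)=\kappa$.} The range of
$\ell_\xi$ is a pseudo-intersection of $\Fwf_\xi$, so $\pfrak\geq\kappa$.

Each $x\in\prod g$ belongs to some $V_{\alpha,\lambda}$ with $\alpha<\kappa$. By
(I2), $r_\alpha$ avoids the slalom $n\mapsto\{x(n)\}$. So the $\kappa$ meager sets
\[\Big\{x\in\prod g\ \Big|\ \forall^\infty n\colon x(n)\neq r_\alpha(n)\Big\}\]
cover $\prod g$, and $\cov(\Mwf)\leq\kappa$. This gives the first three
equalities. By Theorem~\ref{known}(3), $\min\{\lambda,\non(\MA)\}=\kappa$. Since
$\non(\MA)\leq\cfrak=\lambda$, we get $\non(\MA)=\kappa$.

\item \emph{$\add(\Nwf)=\non(\NA)=\aleph_1$.} This is a version of the argument
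of~\cite{Kam89}. By Theorem~\ref{known}, it suffices to show that no $\varphi$
localizes all the $r_\alpha$ with $\alpha<\omega_1$.

Otherwise there are a name $\dot\varphi$ with $|\dot\varphi(n)|\leq n$, a number
$m$, an $\varepsilon>0$ and distinct ordinals $\alpha_j$ for $j<\omega$ such that
\[\mu\bv{\forall n\geq m\colon r_{\alpha_j}(n)\in\dot\varphi(n)}\geq\varepsilon
\quad\text{for all }j.\]
Fix $n\geq m$ with $n/g(n)<\varepsilon$. For $i<g(n)$ and $N\geq1$, put
$X^N_i:=\frac1N\sum_{j<N}\bv{r_{\alpha_j}(n)=i}$. Then
\[\varepsilon\leq\mu\Big(\sum_{i\in\dot\varphi(n)\cap g(n)}X^N_i\Big)
\leq n\cdot\mu\Big(\max_{i<g(n)}X^N_i\Big).\]
The maximum belongs to $C(\Bor_0)$, where $\mu$ is integration with respect to the
product measure. By the law of large numbers, the right side tends to $n/g(n)$ as
$N\to\infty$. This is a contradiction.

\item \emph{$\cov(\Nwf)=\lambda$.} Fix $\xi<\lambda$ and define $e\in2^\omega$ by
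$e(n)=1$ iff $\ell_{\xi+n}(0)=0$. Then $E_{\xi+n}\bv{e(n)=1}=\frac12$. We show that
$e$ is random over $V_{\kappa,\xi}$.

Let $\dot O$ be a $\Bor_\xi$-name of an open set of Lebesgue measure at most
$\varepsilon$. Let $h_n\in C(\Bor_{\xi+n})$ be the relative measure of $\dot O$ in
$[e\rest n]$. By~\eqref{module}, $E_{\xi+n}h_{n+1}=h_n$. The Boolean values
$c_n:=\bv{[e\rest n]\subseteq\dot O}$ increase and satisfy $c_n\leq h_n$. So
$E_{\xi+k}c_n\leq h_k$ for all $k$ and $n$. Theorem~\ref{limit}(2) gives
\[E_\xi\bv{e\in\dot O}=E_\xi\big(\sup\nolimits_nc_n\big)\leq h_0\leq\varepsilon.\]
By faithfulness, $e$ lies outside every null set coded in $V_{\kappa,\xi}$.
\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We build a compact matrix of height $\theta_1$ and length
$\pi:=\theta_0+\theta_1+\theta_2$ (ordinal sum), with $|Z_\xi|<\theta_0$ at every
stage of type 0. It starts with stages of type 0:
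\begin{itemize}
\item At $i<\theta_0$, add a Cohen real $e_i\in\omega^\omega$, with
$\Delta(i):=0$.
\item At $\theta_0+\alpha$, for $\alpha<\theta_1$, add a Cohen real
$c_\alpha\in\prod g$, with $\Delta(\theta_0+\alpha):=\alpha+1$.
\end{itemize}
Since $\theta_2^{<\theta_0}=\theta_2$, a book-keeping function lets us arrange the
remaining stages so that the following holds in the final model.
\begin{enumerate}[label=\rm(C\arabic*)]
\item Every $X\subseteq\omega^\omega$ of size ${<}\theta_0$ is dominated at some
stage of type 0. Here we use Hechler forcing with side conditions restricted to
finite subsets of $X$, indexed by a ground model cardinal below $\theta_0$.
\item For every $b$ and all large enough $\alpha<\theta_1$, there are cofinally
many stages $\xi$ of type 1 with parameter $b$ and $\Delta(\xi)=\alpha$.
\item For every $b$, there are cofinally many stages of type 2 with parameter $b$.
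\end{enumerate}
The poset $\Por_{\theta_1,\pi}$ is ccc and forces $\cfrak\leq\theta_2$. We check
that it forces the required values.

\begin{enumerate}[label=$(\boxplus_{\arabic*})$,wide]
\item \emph{$\non(\MA)=\cfrak=\theta_2$.} Since $\cf(\pi)=\theta_2$, this follows
from (C3) and Theorem~\ref{known}(2).

\item \emph{$\non(\NA)=\theta_1$.} Any set of fewer than $\theta_1$ reals belongs
to some $V_{\alpha,\xi}$ with $\alpha<\theta_1$ and $\xi<\pi$. So (C2) and
Theorem~\ref{known}(1) give $\non(\NA)\geq\theta_1$.

On the other hand, $c_\alpha$ is Cohen over
$V_{\alpha,\theta_0+\alpha+1}=V_{\alpha,\theta_0+\alpha}$. By Lemma~\ref{nonloc},
no member of $V_{\alpha,\pi}$ localizes it. Every real lies in some
$V_{\alpha,\pi}$ with $\alpha<\theta_1$, so no $\varphi$ localizes all the
$c_\alpha$.

\item \emph{$\bfrak=\theta_0$.} By (C1), $\bfrak\geq\theta_0$. We show that
$\{e_i\mid i<\theta_0\}$ is unbounded, following~\cite{GMS16}.

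Suppose that some condition forces $\dot f$ to dominate this set. For each $i$,
choose a determined $p_i$ with $i\in\supp p_i$ which forces $e_i(n)\leq\dot f(n)$
for all $n\geq|p_i(i)|$. Apply the $\Delta$-system lemma. There are fewer than
$\theta_0$ possibilities at each coordinate of the root. So we find distinct $i_j$
for $j<\omega$ such that $\langle p_{i_j}\mid j<\omega\rangle$ is uniform, no $i_j$
is in the root, and all the $p_{i_j}(i_j)$ equal the same
$s\in\omega^{<\omega}$.

Obtain $p'_j$ from $p_{i_j}$ by replacing $s$ with $s^\frown j$ at coordinate
$i_j$. The new sequence is still uniform, and $p'_j\Vdash\dot f(|s|)\geq j$. So only
finitely many $p'_j$ can be in a generic filter. This contradicts
Theorem~\ref{frechet}.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
If $\beta\leq\theta$, use Theorem~\ref{thmB}. If $\theta\leq\beta\leq\kappa$,
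use~\cite[Thm.~D]{CMR24}. In the remaining case $\aleph_1=\theta\leq\kappa<\beta$,
and Theorem~\ref{thmA} applies with $\lambda=\beta$.
\end{proof}

\section{Open problems}\label{sec:open}

All three parts of Problem~\ref{prob} now have positive answers. To know exactly
which regular values the three cardinals can take, it remains to decide the
following.

\begin{problem}
Is $\aleph_1<\non(\NA)\leq\non(\MA)<\bfrak$ consistent? Equivalently, is
$\aleph_1<\add(\Nwf)\leq\cov(\Mwf)<\bfrak$ consistent?
\end{problem}

Our construction cannot give this. The proof of $(\boxplus_3)$ in
Theorem~\ref{thmA} shows that every measured iteration starting with $\aleph_1$
independent random reals forces $\add(\Nwf)=\aleph_1$. One would need a ccc limit
that admits restricted localization forcings and still satisfies a version of
Theorem~\ref{pres}.

In Theorem~\ref{thmA}, the entries of Cicho\'n's diagram take three values. This
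suggests a further question.

\begin{problem}
Can the cardinals above $\bfrak$ be separated in a model of
$\aleph_1<\cov(\Mwf)<\bfrak$? For instance, is
$\aleph_1<\cov(\Mwf)<\bfrak<\non(\Mwf)<\mathfrak{d}$ consistent?
\end{problem}

\end{document}
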